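\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\lrad}{\lambda^{\mathrm{rad}}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\sC}{\mathsf C}
\newcommand{\sS}{\mathsf S}

\begin{document}

\title[Exact multiplicity for $p$-Laplacian Neumann problems]{Exact multiplicity of radial solutions for a class of $p$-Laplacian Neumann problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{35J92, 35A02, 35A24, 35B05, 35B32.}
\keywords{Quasilinear elliptic equations, Shooting method, Exact multiplicity, Sobolev-supercritical nonlinearities, Neumann boundary conditions.}

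\begin{abstract}
Let $2\le p<q<\infty$ and let $\Omega\subset\R^N$, $N\ge2$, be a ball or an annulus. We study the radial solutions of
$$
-\Delta_pu+u^{p-1}=u^{q-1},\quad u>0\text{ in }\Omega,\quad\partial_\nu u=0\text{ on }\partial\Omega,
$$
which start below the constant solution $1$. Boscaggin, Colasuonno and Noris found at least one such solution crossing $1$ exactly $j$ times, for every $j\ge1$ if $p>2$, and whenever $q-2>\lrad_{j+1}$ if $p=2$. We prove that these solutions are unique and that there are no others. Each of them belongs to a branch without turning points, and for $p=2$ it is radially non-degenerate with radial Morse index $j$. No upper bound on $q$ is required.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Assumptions and main results}
This paper is devoted to counting the radial solutions of the Neumann problem
\begin{equation}\label{main}
\begin{cases}
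-\Delta_pu=f(u)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The domain $\Omega\subset\R^N$ is the annulus $\{R_1<|x|<R_2\}$ with $0<R_1<R_2$, or the ball $\{|x|<R_2\}$, in which case we put $R_1=0$. Radial functions are regarded as functions of $r=|x|$. We write $\varphi_p(t):=|t|^{p-2}t$, and we denote by $0=\lrad_1<\lrad_2<\dots$ the radial Neumann eigenvalues of $-\Delta_p$ in $\Omega$. A radial solution of \eqref{main} will be called a \emph{lower solution of order $j$} if $u(R_1)<1$ and $u-1$ has exactly $j$ zeros in $(R_1,R_2)$. The word ``lower'' refers to the lower half of the bifurcation diagram; subsolutions play no role here.

Our starting point is the main result of Boscaggin, Colasuonno and Noris.

\begin{theorem}[{\cite[Theorem 1.2]{BCN} and its proof}]\label{th:BCN}
Let $p>1$ and $f\in C([0,\infty))\cap C^1((0,\infty))$. Suppose that $f(0)=f(1)=0$, that $f<0$ in $(0,1)$ and $f>0$ in $(1,\infty)$, that $f(u)/u^{p-1}$ has a finite limit as $u\to0^+$, and that $C_1:=\lim_{u\to1}f(u)/\varphi_p(u-1)\in[0,\infty]$ exists. If $C_1>\lrad_{k+1}$, then \eqref{main} has at least one lower solution of order $j$ for each $j=1,\dots,k$.
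\end{theorem}

This is a bound from below on the number of solutions. We turn it into an exact count for the model nonlinearity of \cite{BCN}, under the sole assumptions
\begin{equation}\label{model}
f(u)=u^{q-1}-u^{p-1},\qquad 2\le p<q<\infty,\qquad N\ge2 .
\end{equation}
Here $C_1=q-2$ if $p=2$ and $C_1=\infty$ if $p>2$. The exponent $q$ may be subcritical, critical or supercritical.

\begin{theorem}\label{th:main}
Assume \eqref{model}, let $\Omega$ be a ball or an annulus, and let $j\ge1$.
\begin{itemize}
\item[(i)] If $p>2$, then \eqref{main} has exactly one lower solution of order $j$.
\item[(ii)] If $p=2$, then \eqref{main} has exactly one lower solution of order $j$ when $q-2>\lrad_{j+1}$, and none when $q-2\le\lrad_{j+1}$.
\end{itemize}
There are no other radial solutions with $u(R_1)<1$. In particular, if $p=2$ and $\lrad_{k+1}<q-2\le\lrad_{k+2}$ for some $k\ge0$, there are exactly $k$ radial solutions with $u(R_1)<1$.
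\end{theorem}

Existence comes from Theorem \ref{th:BCN}; the new statements are uniqueness and non-existence. The case $j=1$ reads as follows.

\begin{corollary}\label{cor:increasing}
Assume \eqref{model}. Problem \eqref{main} has at most one non-constant, radially non-decreasing solution. It has one if and only if $p>2$, or $p=2$ and $q-2>\lrad_2$.
\end{corollary}

The proof also describes how the solutions depend on $q$. Set $q_j:=p$ if $p>2$ and $q_j:=2+\lrad_{j+1}$ if $p=2$. For $q>q_j$, let $u_{j,q}$ be the lower solution of order $j$.

\begin{theorem}\label{th:main2}
Assume \eqref{model} and let $j\ge1$.
\begin{itemize}
\item[(i)] The map $q\mapsto u_{j,q}$ is continuous from $(q_j,\infty)$ to $C^1([R_1,R_2])$, and $u_{j,q}\to1$ in this space as $q\to q_j^+$. The function $q\mapsto u_{j,q}(R_1)$ is of class $C^1$, and $u_{j,q}(R_1)<u_{j+1,q}(R_1)$ for $q>q_{j+1}$.
\item[(ii)] If $p=2$, then $u_{j,q}$ is non-degenerate in the space of radial functions, and its radial Morse index is $j$.
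\end{itemize}
\end{theorem}

Thus the lower branches are graphs over $q$, with no turning points and no secondary radial bifurcations. For $p>2$, infinitely many of them issue from the single point $(q,u)=(p,1)$. This behavior was conjectured in \cite[Section 3]{BCN} on the basis of one-dimensional simulations.

\begin{remark}\label{rem:sharp}
Some structure of $f$ is needed for an exact count. Let $p=2$ and let $f$ be as in Theorem \ref{th:BCN}, with $f(u)=\lrad_{j+1}(u-1)$ near $u=1$. If $\phi$ is the $(j+1)$-th radial eigenfunction, normalized by $\phi(R_1)=1$, then $1-\delta\phi$ is a lower solution of order $j$ for all small $\delta>0$.

The condition $u(R_1)<1$ cannot be dropped either. For $p=2$, $3\le N\le10$ and supercritical $q$, there are balls in which the model problem has infinitely many radial solutions with $u(0)>1$, see \cite[Theorem B]{Miy}.
\end{remark}

\subsection{Pre-existing literature}
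For $p=2$, the radial solutions of the model problem were first studied in the supercritical range by Lin and Ni \cite{LN}. Serra and Tilli \cite{ST} introduced a variational method in the cone of non-decreasing radial functions. It was used to find a non-constant increasing solution of the autonomous problem in \cite{BNW} for $p=2$ and in \cite{CN} for $p>2$. Oscillating solutions were obtained by bifurcation in \cite{Miy,BGT}, by gluing in \cite{BGNT}, and by shooting in \cite{BCN}. The subsequent paper \cite{BCN2} treats solutions with $u(R_1)>1$ under subcritical growth. By Corollary \ref{cor:increasing}, for the model nonlinearity all these constructions of an increasing solution give the same function.

To our knowledge, uniqueness and non-degeneracy for $N\ge2$ were known only in limiting regimes, and for $p=2$. Bonheure, Grossi, Noris and Terracini \cite{BGNT} prove such results for monotone solutions when $q$ is large, by a blow-up analysis. Miyamoto \cite{Miy} shows that the radial solutions in a ball form curves parametrized by $u(0)$, and that the increasing solution is non-degenerate when $u(0)$ is small. Bonheure, Grumiau and Troestler \cite{BGT} determine the direction of the branches near the bifurcation points when $N\ge3$. None of these results excludes turning points along a whole lower branch.

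For $N=1$ the equation is conservative, and the count follows from the monotonicity of the period function. For $p=2$ this is due to Miyamoto and Yagasaki \cite{MY} and Yagasaki \cite{Y}, with a simpler proof by Benguria, Depassier and Loss \cite{BDL}. For $p>2$ it is due to Dolbeault, Garc\'ia-Huidobro and Man\'asevich \cite{DGM}. Theorem \ref{th:time} below is the counterpart of these results in every dimension, where energy is dissipated and no integral formula for the time map is available.

We also mention Tang's theorem \cite{Tang} on the uniqueness of the sign-changing bound states of $\Delta u-u+|u|^{q-2}u=0$ in $\R^N$. It concerns different solutions of the same equation, and it also rests on following the zeros of a solution of the linearized equation from one oscillation to the next.

\subsection{Main ideas of the proof and organization of the paper}
Let $u$ solve the radial equation with $u(R_1)=\alpha\in(0,1)$ and $u'(R_1)=0$, and let $r_j(\alpha)$ be its $j$-th critical point after $R_1$. Lower solutions of order $j$ correspond to the roots of $r_j(\alpha)=R_2$. We prove that $r_j'(\alpha)<0$.

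In Section \ref{sec:prel} we set up the shooting method. In Section \ref{sec:lin} we linearize the equation satisfied by $u'/u$ and derive a Wronskian identity. It is in the spirit of the formulas for the derivative of a period function in \cite{FGG}. The identity has a favorable sign wherever $u$ increases, and this is enough for $j=1$.

Where $u$ decreases, the friction term $(N-1)/r$ gives the wrong sign. We therefore pair each decreasing arc with the increasing arc that precedes it, by reflecting about their common maximum point. This device goes back to Makai \cite{Makai} for linear equations, and Section \ref{sec:arcs} gives a nonlinear version. In Section \ref{sec:key} we show that what is gained on the first arc always exceeds what is lost on the second. Theorems \ref{th:main} and \ref{th:main2} are deduced in Sections \ref{sec:th1} and \ref{sec:th2}, and Section \ref{sec:open} lists some open problems.

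\section{Exact multiplicity via the shooting method}

\subsection{Preliminary results}\label{sec:prel}
From now on \eqref{model} is in force. We use the constants
\begin{equation}\label{constants}
\begin{gathered}
m:=N-1,\qquad\kappa:=q-p,\qquad s:=\kappa+1,\qquad\beta:=\frac1{p-1}\in(0,1],\\
\sigma:=\frac{s}{2+\beta},\qquad B:=q+1-\sigma=p+(1+\beta)\sigma,
\end{gathered}
\end{equation}
and the function $\gamma(r):=m/r$. Observe that $1+\beta=p'=p\beta$. Consider the Cauchy problem
\begin{equation}\label{cauchy}
\big(r^m\varphi_p(u')\big)'+r^mf(u)=0,\qquad u(R_1)=\alpha,\quad u'(R_1)=0 .
\end{equation}
By \cite[Lemmas 2.1 and 2.2]{BCN}, radial solutions of \eqref{main} are positive on $[R_1,R_2]$. Moreover, for $\alpha\in(0,1]$ problem \eqref{cauchy} has a unique solution, which is global and depends continuously on $\alpha$, and $(u,u')$ never equals $(1,0)$ if $\alpha<1$.

Let $\alpha\in(0,1)$. The energy $H:=|u'|^p/p'+u^q/q-u^p/p$ satisfies $H'=-\gamma|u'|^p\le0$ and $H(R_1)<0$. Hence $u$ stays in a compact subset of $(0,\infty)$, and
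\begin{equation}\label{Pbound}
|u'|<u .
\end{equation}
We work with the variables
$$
U:=u^\kappa,\qquad P:=\frac{u'}{u},\qquad\Phi:=\varphi_p(P),
$$
which satisfy $\Phi P=|\Phi|^{1+\beta}$ and
\begin{equation}\label{sys}
U'=\kappa PU,\qquad\Phi'=1-U-(p-1)\Phi P-\gamma\Phi .
\end{equation}
In particular, $\Phi$ is of class $C^2$ in $(R_1,\infty)$.

\begin{lemma}\label{lem:osc}
The critical points of $u$ form a sequence $R_1=r_0<r_1<r_2<\dots\to\infty$. One has $u(r_{2i})<1<u(r_{2i+1})$, $u'>0$ in $(r_{2i},r_{2i+1})$ and $u'<0$ in $(r_{2i+1},r_{2i+2})$.
\end{lemma}

\begin{proof}
Integrating \eqref{cauchy} shows that $u'>0$ to the right of $R_1$, as long as $u<1$. At any later critical point $\Phi'=1-U\neq0$. So the zeros of $\Phi$ are simple, and the sign of $1-U$ alternates along them.

By Rolle's theorem it remains to show that $u-1$ has arbitrarily large zeros. If not, $w:=\varphi_p(u')/\varphi_p(u-1)$ is defined for all large $r$ and solves
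$$
w'=-\frac{f(u)}{\varphi_p(u-1)}-\gamma w-(p-1)|w|^{p'} .
$$
Since $p\ge2$, the quotient is bounded below by a positive constant. As $\gamma\to0$, we get $w'\le-\delta(1+|w|^{p'})$ for large $r$ and some $\delta>0$. Thus $w$ blows up in finite time, a contradiction.
\end{proof}

Consequently, the radial solutions of \eqref{main} with $u(R_1)<1$ are the solutions of \eqref{cauchy} for which $r_j(\alpha)=R_2$ for some $j\ge1$, and $j$ is their order. Our goal is the following result.

\begin{theorem}\label{th:time}
For every $j\ge1$, $r_j$ is a $C^1$ function of $(\alpha,q)\in(0,1)\times(p,\infty)$, and $\partial_\alpha r_j<0$.
\end{theorem}

\subsection{The associated linearized problem}\label{sec:lin}
Set
$$
\fa:=\kappa r^mu^q,\qquad\fb:=\frac{\beta|P|^{2-p}}{r^mu^p},
$$
and consider the linear system
\begin{equation}\label{lin}
\psi'=\fb V,\qquad V'=-\fa\psi .
\end{equation}
Near $r_i>0$ the coefficient $\fb$ is of order $|r-r_i|^{\beta-1}$, hence integrable. So \eqref{lin} is a regular Sturm--Liouville system for $r>0$, with absolutely continuous solutions. Its second component satisfies
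\begin{equation}\label{Veq}
V''=(\gamma+qP)V'-\beta\kappa U|P|^{2-p}V .
\end{equation}

\begin{lemma}\label{lem:diff}
The functions $u$ and $\Phi$ are continuous in $(r,\alpha,q)$ for $r\ge R_1$, and of class $C^1$ for $r>R_1$. The pair
\begin{equation}\label{variation}
\psi=\frac{\partial_\alpha u}{u},\qquad V=r^mu^p\,\partial_\alpha\Phi
\end{equation}
solves \eqref{lin} and is continuous up to $R_1$, with $\psi(R_1)=1/\alpha$ and $V(R_1)=0$. Each $r_j$ is of class $C^1$ in $(\alpha,q)$, and
\begin{equation}\label{drj}
\partial_\alpha r_j=\frac{V}{r^mu^p(U-1)}\Big|_{r=r_j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta(r):=r^{-m}\int_{R_1}^rt^m\,dt$, and let $M[u](r)$ be the mean of $-f(u)$ over $(R_1,r)$ with weight $t^m$. On a short interval $I=[R_1,R_1+\delta]$, problem \eqref{cauchy} reads
$$
u(r)=\alpha+\int_{R_1}^r\zeta(t)^\beta M[u](t)^\beta\,dt .
$$
If $u\in C(I)$ takes values in $(0,1)$, then $\min_I M[u]>0$. So the right-hand side is a $C^1$ function of $(u,\alpha,q)$ with values in $C(I)$, and its differential in $u$ has small norm when $\delta$ is small. By the implicit function theorem, $(\alpha,q)\mapsto u\in C(I)$ is of class $C^1$. Since $\Phi=\zeta M[u]u^{1-p}$, the regularity statements and the initial values follow on $I$.

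Away from the zeros of $\Phi$, system \eqref{sys} is smooth. Near $r_i$, $i\ge1$, we have $\Phi'\ne0$ and we take $\Phi$ as the independent variable. The resulting system for $(r,U)$ has a continuous right-hand side, with continuous partial derivatives in $(r,U,q)$. Its solutions are therefore $C^1$ in $\Phi$, in the initial data and in $q$. Inverting $\Phi\mapsto r$ carries the $C^1$ dependence across $r_i$.

Differentiating $(\log u)'=P$ and \eqref{sys} in $\alpha$ gives \eqref{lin} for $r\ne r_i$. By continuity of $(\psi,V)$ and integrability of $\fb$, the system holds across the points $r_i$ as well. The last assertion follows from the implicit function theorem applied to $\Phi(r_j)=0$.
\end{proof}

When $\Omega$ is a ball, by a solution of \eqref{lin} on an interval containing $0$ we always mean a multiple of \eqref{variation}. We need two identities. The first is the classical comparison with $u'$.

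\begin{lemma}\label{lem:transl}
Let $(\psi,V)$ solve \eqref{lin} and set $\Lambda:=r^mu^p\Phi'\psi-PV$. Then
\begin{equation}\label{Lambda}
\Lambda'=mr^{m-2}u^p\Phi\psi,\qquad\Big(\frac\psi P\Big)'=-\frac{\fb\Lambda}{P^2}\quad\text{where }P\ne0 .
\end{equation}
In particular, $\psi$ has a zero in each interval $(r_i,r_{i+1})$.
\end{lemma}

\begin{proof}
By \eqref{sys}, $P'=\fb\,r^mu^p\Phi'$ and $(r^mu^p\Phi')'=-\fa P+mr^{m-2}u^p\Phi$. This gives \eqref{Lambda}. Suppose that $\psi>0$ in $(r_i,r_{i+1})$. If $\Phi>0$ there, then $\Lambda$ is strictly increasing, whereas $\Lambda(r_i)\ge0\ge\Lambda(r_{i+1})$. If $\Phi<0$, all the inequalities are reversed. Both cases are impossible.
\end{proof}

\begin{lemma}\label{lem:theta}
Let $(\psi,V)$ solve \eqref{lin}. For $\ell\in\R$ define
\begin{align*}
\Theta_\ell&:=u^{\ell-s}\big[\Phi V'-(1-U+\ell\Phi P)V\big],\\
g_\ell&:=(1-\beta)\kappa U+(2+\beta)(\ell-\sigma)(U-1)+\ell\Phi\big[(1+\beta)\gamma+(q+1-\ell)P\big].
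\end{align*}
Then
\begin{equation}\label{theta}
\Theta_\ell'=u^{\ell-s}g_\ell PV .
\end{equation}
Moreover, where $\Phi V\neq0$, the function $J$ defined by $\Phi V'=(1-U+J\Phi P)V$ satisfies
\begin{equation}\label{J}
\Theta_\ell=u^{\ell-s}(J-\ell)\Phi PV,\qquad J'=\frac{g_J}{\Phi}.
\end{equation}
\end{lemma}

\begin{proof}
Call $Q$ the square bracket in $\Theta_\ell$. We use \eqref{sys}, \eqref{Veq}, $\Phi|P|^{2-p}=P$ and $(\Phi P)'=(1+\beta)P\Phi'$. This yields
$$
Q'=(s-\ell)P\Phi V'+\big[(1-\beta)\kappa U-\ell(1+\beta)\Phi'\big]PV .
$$
Substituting $\Phi V'=Q+(1-U+\ell\Phi P)V$ and the expression of $\Phi'$, we get $Q'=(s-\ell)PQ+g_\ell PV$, which is \eqref{theta}. The first formula in \eqref{J} is immediate. To get the second at a given point, differentiate the first and take $\ell$ equal to the value of $J$ at that point.
\end{proof}

The exponent $\sigma$ is chosen to cancel the term in $U-1$. Indeed
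\begin{equation}\label{g}
g_\sigma=(1-\beta)\kappa U+\sigma\Phi\big[(1+\beta)\gamma+BP\big],\qquad g_0=s-(1+\beta\kappa)U,
\end{equation}
so that $g_\sigma>0$ wherever $u'>0$. The core of the paper is the next statement, proved in Section \ref{sec:key}.

\begin{proposition}\label{prop:key}
Let $i\ge0$ and $(a,b,c):=(r_{2i},r_{2i+1},r_{2i+2})$. Let $(\psi,V)$ be a non-trivial solution of \eqref{lin} on $[a,c]$ with $V(a)=0$. Then $V$ has no zero in $(a,b]$ and at most one zero in $(b,c]$.
\end{proposition}

\subsection{Comparison of two consecutive arcs}\label{sec:arcs}
Fix $a,b,c$ as in Proposition \ref{prop:key}. For a function $F$ of $r$ we write
$$
F_\pm(\tau):=F(b\pm\tau),\qquad r_\pm:=b\pm\tau .
$$
On functions with a subscript $\pm$, the prime denotes $d/d\tau$. We also set
\begin{gather*}
\xi:=|\Phi|,\qquad\eta:=|P|=\xi^\beta,\qquad x:=\frac{U-1}{\xi},\qquad y:=r^{m/2}u^{p-1}\xi,\\
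\gamma_b:=\gamma(b),\qquad\bar\gamma:=\frac{\gamma_++\gamma_-}{2}\ge\gamma_b,\qquad\omega:=\frac{m(m+2)}{4r^2}.
\end{gather*}
From \eqref{sys} we obtain
\begin{equation}\label{pm}
\begin{gathered}
U_\pm'=-\kappa\eta_\pm U_\pm,\qquad\xi_\pm'=\xi_\pm\big(x_\pm+(p-1)\eta_\pm\mp\gamma_\pm\big),\\
x_\pm'=-\kappa U_\pm\xi_\pm^{\beta-1}-x_\pm\big(x_\pm+(p-1)\eta_\pm\mp\gamma_\pm\big),
\end{gathered}
\end{equation}
and hence
\begin{equation}\label{y}
\frac{y_\pm'}{y_\pm}=x_\pm\mp\frac{\gamma_\pm}2,\qquad\frac{y_\pm''}{y_\pm}=\omega_\pm-\kappa U_\pm\xi_\pm^{\beta-1}-(p-1)x_\pm\eta_\pm .
\end{equation}
Let $\tau_1\in(0,c-b)$ be the unique point such that $U_+(\tau_1)=1$.

\begin{lemma}\label{lem:refl}
We have $c-b<b-a$. In $(0,c-b)$ it holds that
\begin{gather}
y_->y_+,\qquad\xi_->\Big(\frac{r_+}{r_-}\Big)^{m/2}\xi_+,\qquad x_->x_+-\bar\gamma,\label{refl1}\\
\eta_->\eta_+,\qquad U_-<U_+,\qquad U_-\xi_-^{\beta-1}<U_+\xi_+^{\beta-1}.\label{refl2}
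\end{gather}
Furthermore, $x_-\eta_-\le x_+\eta_+$ in $(0,\tau_1]$.
\end{lemma}

\begin{proof}
Since $\Phi''(b)=-\gamma_b\Phi'(b)$, we have
$$
\xi_\pm=(U(b)-1)\big(\tau\mp\tfrac12\gamma_b\tau^2\big)+o(\tau^2).
$$
So $\xi_->\xi_+$ for small $\tau>0$. Let $T_0:=\min\{b-a,c-b\}$, and let $(0,\tau_0)\subset(0,T_0)$ be the largest interval on which $\xi_->\xi_+$. There \eqref{refl2} holds. Since $x\eta=(U-1)\xi^{\beta-1}$, we also have $x_-\eta_-\le x_+\eta_+$ wherever $U_+\ge1$, and in particular wherever $x_->0$.

Consider
$$
W:=y_-'y_+-y_+'y_-=y_-y_+(x_--x_++\bar\gamma).
$$
If $x_-\le0$, then
$$
x_+\eta_+-x_-\eta_-\ge(x_+-x_-)\eta_+\ge-\frac{W}{y_-y_+}\,\eta_+ .
$$
Now use \eqref{y}, \eqref{refl2}, $\omega_->\omega_+$, and $\eta_+<1$ from \eqref{Pbound}. Whatever the sign of $x_-$, we find $W'>-(p-1)|W|$ in $(0,\tau_0)$. As $W(0)=0$, Gronwall's lemma gives $W>0$ in $(0,\tau_0]$.

Thus $y_-/y_+$ increases from the value $1$. Together with $u_-<u_+$, this proves \eqref{refl1} in $(0,\tau_0)$. The second inequality in \eqref{refl1} then forces $\tau_0=T_0$. Finally, if $T_0=b-a$, then $y_-(T_0)=0$ and $y_-'(T_0)\le0$, which contradicts $W(T_0)>0$.
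\end{proof}

The next lemma expresses the fact that strong friction allows only a small overshoot above $1$. Put
$$
\mu:=\gamma_b^{1+\beta},\qquad Z:=\kappa\xi_+^{\beta-1}.
$$

\begin{lemma}\label{lem:bounds}
In $(0,\tau_1]$ we have
\begin{gather}
\eta_-<\frac{\gamma_b}{\mu},\qquad(q+\mu)\gamma_b\xi_++(p+\mu)(U_+-1)<\kappa,\label{amp}\\
Z>\frac{\gamma_b^2}4,\qquad x_+'=-Z+x_+(\gamma_+-x_+)-(q-1)\eta_+x_+<0 .\label{Z}
\end{gather}
\end{lemma}

\begin{proof}
For $\nu\in[0,1)$, let $G:=(p-1)\Phi P+\gamma\Phi+\nu U$ on $(a,b]$. We have $G(a^+)<1$. This is clear if $a>0$, while for $a=0$ it follows from $\gamma\Phi\to\frac mN(1-U(0))$. By \eqref{sys},
$$
G'=(pP+\gamma)(1-G)+\gamma'\Phi-U\big[(1-\nu)(pP+\gamma)-\nu\kappa P\big].
$$
Since $\gamma'\Phi\le0$, it follows that $G<1$ on $(a,b]$ provided the square bracket is non-negative there.

Taking $\nu=0$ gives $\gamma\Phi<1$. Hence $P<\gamma^{-\beta}\le\gamma_b/\mu$ and $\gamma\ge\mu P$ on $(a,b]$. We may then take $\nu=(p+\mu)/(q+\mu)$, and we get $\gamma_b\Phi<1-\nu U$ on $(a,b]$. Each value $u_+(\tau)\ge1$ is also taken by $u$ in $(a,b)$, with a larger value of $|u'|$, because $H$ decreases. So $\gamma_b\xi_+<1-\nu U_+$ in $(0,\tau_1]$, and \eqref{amp} is proved.

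Next, let $\bar\tau\in(0,b-a)$ be a maximum point of $y_-$. By \eqref{y}, at $\bar\tau$ we have $x_-<0$, that is $U_-<1$, and
$$
\kappa\xi_-^{\beta-1}>\kappa U_-\xi_-^{\beta-1}\ge\omega_->\gamma_b^2/4 .
$$
For $\tau\le\tau_1$ we have $y_+(\tau)<y_-(\bar\tau)$, $r_+(\tau)>r_-(\bar\tau)$ and $u_+(\tau)>u_-(\bar\tau)$. Hence $\xi_+(\tau)<\xi_-(\bar\tau)$, and $Z>\gamma_b^2/4$. The formula for $x_+'$ is a rewriting of \eqref{pm}. Its sign follows from $x_+\ge0$ and $x_+(\gamma_+-x_+)\le\gamma_b^2/4$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:key}}\label{sec:key}
We may assume that $V>0$ just to the right of $a$. Write $\Theta:=\Theta_\sigma$, and note that $\Theta(a)=0$. By \eqref{theta} and \eqref{g}, $\Theta$ is strictly increasing in $[a,b]$ as long as $V>0$. At a first zero of $V$ in $(a,b]$ we would have $\Theta=u^{\sigma-s}\Phi V'\le0$, which is impossible. Therefore
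\begin{equation}\label{up}
V>0\quad\text{and}\quad\Theta>0\qquad\text{in }(a,b].
\end{equation}

Suppose by contradiction that $V$ has two zeros in $(b,c]$. Call the first two $b+t$ and $b+T$, so that $0<t<T\le c-b<b-a$. Then $V_+<0$ in $(t,T)$ and $V'(b+T)>0$, whence
\begin{equation}\label{end}
\Theta_\ell(b+T)\le0\qquad\text{for every }\ell .
\end{equation}
The function $\psi$ is strictly increasing in $(a,b+t)$, and it vanishes in $(a,b)$ by Lemma \ref{lem:transl}. So $\psi>0$ and $V'<0$ on $[b,b+t]$.

By \eqref{Veq} we have $\mathcal L_\pm V_\pm=0$, where
$$
\mathcal L_\pm Y:=Y''+(q\eta_\pm\mp\gamma_\pm)Y'+\beta\kappa U_\pm\xi_\pm^{\beta-1}Y .
$$
We shall use the following form of Sturm's comparison theorem:
\begin{equation}\label{sturm}
\begin{gathered}
\text{if }\mathcal L_-Y=0,\ \ \mathcal L_-\bar Y\le0,\ \ \bar Y>0\text{ in }[0,\tau),\\
Y(0)=\bar Y(0)\ \text{ and }\ Y'(0)\ge\bar Y'(0),\ \text{ then }Y\ge\bar Y\text{ in }[0,\tau].
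\end{gathered}
\end{equation}

\smallskip\noindent
\emph{Step 1: $\Theta_+(t)\ge\Theta_-(t)$.}
In $(0,t)$ we have $V_+>0>V_+'$. By \eqref{refl2},
$$
\mathcal L_-V_+=(\mathcal L_--\mathcal L_+)V_+\le0 .
$$
Since $V_-'(0)>0>V_+'(0)$, \eqref{sturm} gives $V_-\ge V_+$ on $[0,t]$. By \eqref{theta} and \eqref{g}, $\Theta_\pm'=-\Gamma_\pm V_\pm$, where
$$
\Gamma_\pm:=(1-\beta)\kappa\,u_\pm^{\sigma-1}\eta_\pm+\sigma u_\pm^{\sigma-s}\eta_\pm\xi_\pm\big(B\eta_\pm\mp(1+\beta)\gamma_\pm\big).
$$
Note that $\Gamma_->0$. The second summand is larger for the sign $-$ than for the sign $+$, by Lemma \ref{lem:refl} and $\sigma<s$. The same is true for the integral of the first summand, because
$$
\int_0^\tau u_\pm^{\sigma-1}\eta_\pm=\int_{u_\pm(\tau)}^{u(b)}v^{\sigma-2}\,dv\qquad\text{and}\qquad u_-<u_+ .
$$
Hence $K(\tau):=\int_0^\tau(\Gamma_--\Gamma_+)\ge0$, and
$$
\Theta_+(t)-\Theta_-(t)=\int_0^t(\Gamma_-V_--\Gamma_+V_+)\ge\int_0^tK'V_+=-\int_0^tKV_+'\ge0 .
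$$

\smallskip\noindent
\emph{Step 2: a contact point.}
With $J$ as in Lemma \ref{lem:theta}, define in $(t,T)$
$$
n_-:=J_--\sigma,\qquad n_+:=\sigma-J_+ .
$$
(Here and in \eqref{npm} the subscripts only label the two sides.) By \eqref{J},
\begin{equation}\label{npm}
\Theta_\pm=u_\pm^{\sigma-s}n_\pm\xi_\pm\eta_\pm|V_\pm|,\qquad\frac{V_+'}{V_+}=x_++(n_+-\sigma)\eta_+,
\end{equation}
and
\begin{align}
n_+'&=(1-\beta)\frac{\kappa U_+}{\xi_+}-(2+\beta)n_+x_++(n_+-\sigma)\big[(1+\beta)\gamma_+-(B+n_+)\eta_+\big],\label{n+}\\
n_-'&=-(1-\beta)\frac{\kappa U_-}{\xi_-}-(2+\beta)n_-x_--(n_-+\sigma)\big[(1+\beta)\gamma_-+(B-n_-)\eta_-\big].\label{n-}
\end{align}
By \eqref{up}, $n_-$ is positive and stays bounded as $\tau\to t^+$. By Step 1, $\Theta_+(t)>0$, so $n_+\to+\infty$ as $\tau\to t^+$. As long as $n_+\ge n_-$, formulas \eqref{theta}, \eqref{g} and \eqref{npm} give
$$
\Big(\log\frac{\Theta_+}{\Theta_-}\Big)'=\frac{(g_\sigma)_+}{n_+\xi_+}+\frac{(g_\sigma)_-}{n_-\xi_-}\ge(1+\beta)\sigma\Big(\frac{\gamma_-}{n_-}-\frac{\gamma_+}{n_+}\Big)\ge0,
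$$
and therefore $\Theta_+\ge\Theta_-$. This cannot continue up to $T$, since $\Theta_+(T)\le0<\Theta_-(T)$ by \eqref{up} and \eqref{end}. So there is a first $\tau_*\in(t,T)$ at which
$$
n_+(\tau_*)=n_-(\tau_*)=:n>0 .
$$

We draw two consequences. First, $\Theta_+(\tau_*)\ge\Theta_-(\tau_*)$. In view of \eqref{npm} and \eqref{refl2}, this implies
\begin{equation}\label{contact1}
\xi_+|V_+|>\xi_-V_-\qquad\text{at }\tau_* .
\end{equation}
Second, $n_+'(\tau_*)\le n_-'(\tau_*)$. We subtract \eqref{n-} from \eqref{n+} and discard the non-negative terms $(1-\beta)\kappa U_-/\xi_-$ and $(1+\beta)\sigma(\gamma_--\gamma_+)$. By \eqref{refl1},
$$
(2+\beta)(x_--x_+)+2(1+\beta)\bar\gamma\ge\beta\bar\gamma\ge\beta\gamma_b ,
$$
and we are left with
\begin{equation}\label{contact2}
(n-\sigma)(n+B)\eta_++(n+\sigma)(n-B)\eta_-\ge\beta\gamma_bn+(1-\beta)\frac{\kappa U_+}{\xi_+}\qquad\text{at }\tau_* .
\end{equation}
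Since $B>\sigma$, inequality \eqref{contact2} shows in particular that $n>\sigma$.

\smallskip\noindent
\emph{Step 3: the contact occurs above the level $1$.}
We claim that
\begin{equation}\label{outer}
\tau\in(t,T)\ \text{ and }\ g_0(b+\tau)\ge0\quad\Longrightarrow\quad n_+(\tau)<\sigma .
\end{equation}
Indeed, $g_0$ is strictly increasing in $(b,c)$, so $\Theta_0'=u^{-s}g_0PV>0$ in $(b+\tau,b+T)$. By \eqref{end}, $\Theta_0(b+\tau)<0$. Since $\Theta_0=u^{-s}J\Phi PV$ and $V<0$, we get $J(b+\tau)>0$, as claimed.

As $n>\sigma$, it follows that $g_0<0$ on $[b,b+\tau_*]$, that is,
\begin{equation}\label{Ulow}
U_+(\tau_*)-1>\frac{(1-\beta)\kappa}{1+\beta\kappa}\ge0 .
\end{equation}
In particular $\tau_*<\tau_1$. By \eqref{npm}, $V_+'(\tau_*)<0$, that is, $\psi(b+\tau_*)>0$. Since $\psi$ decreases in $(b+t,b+T)$, we conclude that $\psi>0$ on $[b,b+\tau_*]$.

\smallskip\noindent
\emph{Step 4: $x_+(\tau_*)\le\gamma_b/2$.}
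Suppose not. Then $x_+>\gamma_b/2$ in $(0,\tau_*]$, by \eqref{Z}. Let $\sC$ and $\sS$ be the solutions of \eqref{Veq} with
$$
\sC(b)=1,\quad\sC'(b)=0,\qquad\sS(b)=0,\quad\sS'(b)=1 .
$$
Put $C_\pm(\tau):=\sC(b\pm\tau)$ and $S_\pm(\tau):=\pm\sS(b\pm\tau)$. With $c_1:=V(b)>0$ and $c_2:=-V'(b)>0$, at $\tau_*$ we have
$$
V_-=c_1C_-+c_2S_-,\qquad|V_+|=-c_1C_++c_2S_+ .
$$
We shall contradict \eqref{contact1} by proving that, at $\tau_*$,
\begin{equation}\label{SC}
\xi_+S_+\le\xi_-S_-\qquad\text{and}\qquad-\xi_+C_+\le\xi_-C_- .
\end{equation}

\emph{The inequality for $S_\pm$.} The function $V$ has no zero in $(a,b]$ and one zero in $(b,b+\tau_*]$. By Sturm's separation theorem, $S_->0$ in $(0,\tau_*]$ and $S_+$ has at most one zero there. If $S_+(\tau_*)\le0$ there is nothing to prove, so we may assume $S_+>0$ in $(0,\tau_*]$.

Let $v_\pm:=S_\pm'/S_\pm$. The function $\Theta_0$ built from $\sS$ vanishes at $b$. It is increasing in $(b,b+\tau_*)$, because $g_0<0$ and $P<0$ there. Hence it is positive, which means that $v_+<x_+$.

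The functions $\hat S_\pm:=r_\pm^{-m/2}S_\pm$ satisfy
$$
\frac{\hat S_\pm''}{\hat S_\pm}=\omega_\pm-q\eta_\pm v_\pm-\beta\kappa U_\pm\xi_\pm^{\beta-1},
$$
and their Wronskian is
$$
\hat W:=\hat S_-'\hat S_+-\hat S_+'\hat S_-=\hat S_-\hat S_+d,\qquad d:=v_--v_++\bar\gamma .
$$
By $v_+<x_+$ and Lemma \ref{lem:refl},
\begin{align*}
\eta_+v_+-\eta_-v_-+\eta_-d&=\eta_-\bar\gamma-(\eta_--\eta_+)v_+\\
&\ge\eta_+x_+-\eta_-(x_+-\bar\gamma)\ge\eta_+x_+-\eta_-x_-\ge0 .
\end{align*}
Using \eqref{refl2} again, we get $\hat W'\ge-q\eta_-\hat W$. Since $\hat W(0)=0$, it follows that $\hat W\ge0$, so that $\hat S_-\ge\hat S_+$. Together with \eqref{refl1}, this gives the first inequality in \eqref{SC}.

\emph{The inequality for $C_\pm$.} By \eqref{pm},
$$
U_+''=\kappa U_+\eta_+\big[(\kappa-1)\eta_+-\beta x_++\beta\gamma_+\big].
$$
Hence, by \eqref{refl2}, in $(0,\tau_1)$ we have
$$
\mathcal L_-(U_+-1)\le\kappa U_+\eta_+\big[(\kappa-1)\eta_+-q\eta_-+\beta\gamma_+-\gamma_-\big]<0 .
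$$
Then \eqref{sturm} yields
\begin{equation}\label{Cminus}
C_-\ge\frac{U_+-1}{U(b)-1}\qquad\text{in }[0,\tau_1].
\end{equation}

To estimate $C_+$, let $\chi:=-\sC'/\fa$, so that $(\chi,\sC)$ solves \eqref{lin} and $\chi(b)=0$. The Wronskian $\psi\sC-\chi V$ is constant and equal to $\psi(b)>0$. Since $\psi>0$ on $[b,b+\tau_*]$, the ratio $\chi/\psi$ is increasing there, and so $\chi>0$ in $(b,b+\tau_*]$.

Let $\Lambda$ be the function of Lemma \ref{lem:transl} built from $(\chi,\sC)$. It vanishes at $b$, so by \eqref{Lambda} it is negative in $(b,b+\tau_*]$, and $\chi/\eta$ is decreasing. We compute the limit of $\chi/\eta$ at $b$ from $\chi'/P'=\sC/(r^mu^p\Phi')$, and we find
$$
0<\chi\le A\eta,\qquad A:=\frac1{b^mu(b)^p(U(b)-1)}.
$$
The function $E:=r^mu^p\xi\eta$ is increasing in $(b,b+\tau_*]$, since $E'/E=(1+\beta)x-\beta\gamma>0$ there. So \eqref{Lambda} gives
$$
-\Lambda(r)\le A\int_b^r\frac{m}{\rho^2}E(\rho)\,d\rho\le AE(r)\big(\gamma_b-\gamma(r)\big).
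$$
Moreover $\Phi'\le\xi(\gamma-x)$ in $(b,c)$. Therefore, at $r=b+\tau_*$,
$$
-\eta\sC=r^mu^p\Phi'\chi-\Lambda\le AE\max\{\gamma_b-x,\ \gamma_b-\gamma\}\le AEx .
$$
In the last inequality we used $x>\gamma_b/2$, and also $\gamma>\gamma_b/2$, which holds because $\tau_*<b$. Dividing by $\eta$ and using $u_+<u(b)$ and \eqref{Cminus}, we obtain
$$
-C_+\le\Big(\frac{r_+}b\Big)^m\frac{U_+-1}{U(b)-1}\le\Big(\frac{r_+}{b}\Big)^mC_-\le\Big(\frac{r_+}{r_-}\Big)^{m/2}C_- .
$$
By \eqref{refl1}, the second inequality in \eqref{SC} follows. This completes Step 4.

\smallskip\noindent
\emph{Step 5: an upper bound for $n$.}
In this step all functions carry the subscript $+$, which we omit except in $n_+$. By Step 4, $\gamma_b\xi\ge2(U-1)$ at $\tau_*$. Inserting this in \eqref{amp} gives $(2q+p)(U-1)<\kappa$, and $2q+p\ge2\kappa+6$. Since $U$ and $x$ are decreasing, and by \eqref{Z}, on $[\tau_*,\tau_1]$ we have
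\begin{equation}\label{small}
\frac{U-1}{\kappa}<\frac1{2\kappa+6},\qquad X:=\frac{x^2}{Z}\le\frac{\gamma_b^2}{4Z}<1 .
\end{equation}
We claim that $Y:=(n_+-\sigma)/s$ satisfies $Y(\tau_*)\le2X(\tau_*)$. From \eqref{n+}, \eqref{pm} and \eqref{Z},
\begin{align*}
Y'&\ge-x+Y\big[(1+\beta)\gamma-(2+\beta)x-(p+s+sY)\eta\big],\\
X'&=-2x+X\big[(1+\beta)(\gamma-x)-(2\kappa+p)\eta\big].
\end{align*}
Note that $X\eta=x(U-1)/\kappa$. At any point of $[\tau_*,\min\{\tau_1,T\})$ where $Y=2X$, the terms containing $\gamma$ cancel, and \eqref{small} gives
$$
Y'-2X'\ge x\Big[3-2X-2\,\frac{U-1}\kappa\,(2sX+1-\kappa)\Big]\ge x\Big[1-2(\kappa+3)\frac{U-1}{\kappa}\Big]>0 .
$$
So if the claim were false, we would have $Y>2X>0$ throughout $[\tau_*,\min\{\tau_1,T\})$. By \eqref{npm}, $|V|$ would be increasing there, whence $T>\tau_1$ and $n_+(\tau_1)\ge\sigma$. Since $g_0(b+\tau_1)=(1-\beta)\kappa\ge0$, this contradicts \eqref{outer}. The claim follows, and it gives
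\begin{equation}\label{nbound}
n-\sigma\le2s\varepsilon,\qquad\varepsilon:=\frac{\gamma_b^2}{4Z(\tau_*)}\in(0,1).
\end{equation}

\smallskip\noindent
\emph{Step 6: conclusion.}
All functions are now evaluated at $\tau_*$. By \eqref{amp}, $\gamma_b\xi_+<\kappa/(q+\mu)<1$. Hence
$$
\eta_+=\frac{Z\xi_+}{\kappa}<\frac{\gamma_b}{4\varepsilon(q+\mu)},\qquad4\kappa\varepsilon=\mu(\gamma_b\xi_+)^{1-\beta}\le\mu ,
$$
and, by \eqref{nbound},
\begin{equation}\label{etabound}
(n-\sigma)\eta_+<\frac{s\gamma_b}{2(q+\mu)} .
\end{equation}
Let $L$ be the left-hand side of \eqref{contact2}, divided by $\gamma_b$. Since $\kappa U_+/\xi_+>\gamma_b(q+\mu)$, we have
\begin{equation}\label{Llow}
L\ge\beta n+(1-\beta)(q+\mu)\ge\min\{n,\ q+\mu\}.
\end{equation}

Suppose first that $n\le B$. Using $\eta_->\eta_+$ and then \eqref{etabound},
$$
L\le\frac{2(n^2-\sigma B)\eta_+}{\gamma_b}\le\frac{2n(n-\sigma)\eta_+}{\gamma_b}<\frac{sn}{q+\mu}.
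$$
Now $s\le q-1$ and $n\le B<q+1$. So the last quantity is smaller than both $n$ and $q+\mu$, contradicting \eqref{Llow}.

Suppose next that $n>B$. Comparing \eqref{Ulow} with \eqref{small} gives $(1-\beta)(2\kappa+6)<1+\beta\kappa$. This forces $\beta>2/3$, that is, $p<5/2$. By \eqref{nbound} and $p\ge2$,
$$
0<n-B\le2s\varepsilon-p-\beta\sigma\le2\kappa\varepsilon-\beta\sigma\le\frac\mu2-\beta\sigma .
$$
In particular $\beta\sigma<\min\{2\kappa,\mu/2\}$, so that $\sigma<\frac32\beta\sigma<\kappa+\mu/2$. It follows that
$$
n\le p+\sigma+\frac\mu2<q+\mu ,
$$
and \eqref{Llow} becomes $L\ge n$. On the other hand, $n+B<2n$ and $n+\sigma<\frac{2+\beta}{1+\beta}\,n$. Setting $z:=s/\mu$ and using \eqref{etabound} and $\eta_-<\gamma_b/\mu$, we find
$$
\frac Ln<\frac{s}{s+\mu}+\frac{2+\beta}{1+\beta}\Big(\frac12-\frac{\beta\sigma}{\mu}\Big)=1+\frac z{1+z}-\frac{1+2z}{2p}.
$$
Since $2p<5$ and $(1+z)(1+2z)-5z=2z^2-2z+1>0$, the right-hand side is smaller than $1$. This final contradiction proves Proposition \ref{prop:key}. \qed

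\subsection{The proof of Theorem \ref{th:main}}\label{sec:th1}

\begin{proof}[Proof of Theorem \ref{th:time}]
Let $(\psi,V)$ be given by \eqref{variation}, and introduce polar coordinates $\psi=\rho\cos\theta$, $V=-\rho\sin\theta$, with $\theta(R_1)=0$. Then
\begin{equation}\label{prufer}
\theta'=\fa\cos^2\theta+\fb\sin^2\theta>0 .
\end{equation}
We show that
\begin{equation}\label{angle}
j\pi-\frac\pi2<\theta(r_j)<j\pi\qquad\text{for every }j\ge1 .
\end{equation}
The first inequality holds because $\psi$ has at least $j$ zeros in $(R_1,r_j)$, by Lemma \ref{lem:transl}.

For the second, we argue by induction. Suppose that $\theta(r_{2i})\le2i\pi$, which is true for $i=0$. Let $\tilde\theta$ solve \eqref{prufer} with $\tilde\theta(r_{2i})=2i\pi$; for $i=0$ we take $\tilde\theta=\theta$. Then $\theta\le\tilde\theta$, and $\tilde\theta$ is the angle of a solution of \eqref{lin} whose second component vanishes at $r_{2i}$. Proposition \ref{prop:key} gives $\tilde\theta(r_{2i+1})<(2i+1)\pi$ and $\tilde\theta(r_{2i+2})<(2i+2)\pi$. This proves \eqref{angle}.

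By \eqref{angle}, $V(r_j)$ has the sign of $(-1)^j$. By Lemma \ref{lem:osc}, $U(r_j)-1$ has the opposite sign. The conclusion follows from \eqref{drj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem \ref{th:time}, the equation $r_j(\alpha)=R_2$ has at most one root in $(0,1)$. By Theorem \ref{th:BCN} it has one if $p>2$, or if $p=2$ and $q-2>\lrad_{j+1}$. It remains to show that the last condition is necessary.

Let $p=2$ and $r_j(\alpha_0)=R_2$. Fix $\alpha_1\in(\alpha_0,1)$ and put $R:=r_j(\alpha_1)<R_2$. For $\alpha\in(\alpha_1,1)$, the function $v:=(1-u)/(1-\alpha)$ solves
$$
(r^mv')'+r^mh_\alpha v=0,\qquad v(R_1)=1,\quad v'(R_1)=0,
$$
where $h_\alpha:=f(u)/(u-1)>0$ tends to $q-2$ uniformly on $[R_1,R_2]$ as $\alpha\to1$. The polar angle of $(v,-r^mv')$ starts from $0$, is increasing, and equals $j\pi$ at $r_j(\alpha)<R$.

Let $\vartheta_\lambda$ be the corresponding angle when $h_\alpha$ is replaced by a constant $\lambda>0$. Letting $\alpha\to1$, we get $\vartheta_{q-2}(R)\ge j\pi$, and hence $\vartheta_{q-2}(R_2)>j\pi$. By Sturm's theory, $\vartheta_\lambda(R_2)$ is strictly increasing in $\lambda$ and equals $j\pi$ for $\lambda=\lrad_{j+1}$. Therefore $q-2>\lrad_{j+1}$.
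\end{proof}

Corollary \ref{cor:increasing} follows at once. Indeed, a radial solution with $u(R_1)=1$ is constant, and one with $u(R_1)>1$ is initially decreasing. So, by Lemma \ref{lem:osc}, the non-constant non-decreasing solutions are exactly the lower solutions of order $1$.

\subsection{The proof of Theorem \ref{th:main2}}\label{sec:th2}

\begin{proof}
(i) The number $\alpha_j(q):=u_{j,q}(R_1)$ is the unique root of $r_j(\alpha,q)=R_2$. It is of class $C^1$ in $q$ by Theorem \ref{th:time} and the implicit function theorem. The continuity of $q\mapsto u_{j,q}$ then follows from Lemma \ref{lem:diff}. Since
$$
r_j(\alpha_{j+1})<r_{j+1}(\alpha_{j+1})=R_2=r_j(\alpha_j),
$$
we also have $\alpha_j<\alpha_{j+1}$.

The function $u=u_{j,q}$ takes the value $1$, so \eqref{Pbound} gives $|\log u|\le R_2-R_1$. If $p>2$, it follows that $\max|f(u)|\to0$ as $q\to p^+$. Since $|u'|^{p-1}\le R_2\max|f(u)|$, we get $u\to1$ in $C^1$.

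If $p=2$, the same bound keeps $\alpha_j(q)$ away from $0$. A limit point of $\alpha_j(q)$ in $(0,1)$, as $q\to q_j^+$, would give a lower solution of order $j$ for $q=q_j$. This is excluded by Theorem \ref{th:main}. Hence $\alpha_j(q)\to1$, and the monotonicity of the energy $H$ gives $u\to1$ in $C^1$.

(ii) Let $p=2$ and $u=u_{j,q}$. The function $w:=\partial_\alpha u=u\psi$ solves
$$
(r^mw')'+r^mf'(u)w=0,\qquad w(R_1)=1,\quad w'(R_1)=0 .
$$
By \eqref{angle}, $w$ has exactly $j$ zeros in $(R_1,R_2)$, and $r^mww'=\psi V>0$ at $R_2$. So the polar angle of $(w,-r^mw')$, which starts from $0$, lies in $(j\pi-\pi/2,j\pi)$ at $R_2$. The $i$-th radial Neumann eigenvalue $\mu_i$ of $-\Delta-f'(u)$ corresponds to the final angle $(i-1)\pi$, and the final angle increases strictly with the spectral parameter. Hence $\mu_j<0<\mu_{j+1}$.
\end{proof}

\section{Final remarks and open problems}\label{sec:open}

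Our results do not cover the range $1<p<2$. There the term $(1-\beta)\kappa U$ in \eqref{g} is negative, and uniqueness actually fails: by \cite[Theorem 1.4]{BCN}, a large ball carries at least two lower solutions of a given order. For $N=1$, Liu, Liu and Tian \cite{LLT} have recently proved that the period function has exactly one critical point. It is natural to ask whether each $r_j$ has exactly one critical point when $N\ge2$, so that there are at most two lower solutions of each order.

A solution with $u(R_1)>1$ begins with a decreasing arc, and no earlier arc compensates for it. This is where our argument stops, in agreement with the turning points found on the upper branches in \cite{Miy,BGT}. We do not know the exact number of such solutions, even for subcritical $q$.

Finally, Remark \ref{rem:sharp} shows that the assumptions of Theorem \ref{th:BCN} alone do not imply an exact count. It would be interesting to find structural conditions on $f$, beyond the model case, under which Theorem \ref{th:time} remains true.

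\end{document}
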